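\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\def\gG{\mathfrak{G}}\def\gM{\mathfrak{M}}\def\gN{\mathfrak{N}}
\def\ga{\mathfrak{a}}\def\gb{\mathfrak{b}}\def\gn{\mathfrak{n}}\def\gD{\mathfrak{D}}
\def\cE{\mathcal{E}}\def\cS{\mathcal{S}}\def\cX{\mathcal{X}}\def\cL{\mathcal{L}}\def\cF{\mathcal{F}}
\def\id{\mathrm{id}}

\begin{document}
\title{Integrable actions and depth 2 inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enock proved that the inclusion of a von Neumann algebra into its crossed product by a measured quantum groupoid is depth 2 and has a regular operator-valued weight. This is the fixed point inclusion of a dual action. We prove the same for every integrable action, and we only ask the acting Hopf-bimodule to have a left-invariant operator-valued weight. This hypothesis is exact: an inclusion of $\sigma$-finite von Neumann algebras is depth 2 and regular if and only if it arises in this way. As a consequence, a Hopf-von Neumann algebra with a left-invariant weight and a minimal integrable action is a locally compact quantum group. For an arbitrary action of a measured quantum groupoid, we show that the first of the two regularity conditions implies both the second one and depth 2. Integrability cannot simply be dropped: every non-compact locally compact quantum group with separable predual has an action whose fixed point inclusion has a conditional expectation and is not depth 2.
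\end{abstract}
\subjclass{46L55, 46L37, 46L89}
\keywords{measured quantum groupoids, integrable actions, depth 2 inclusions}
\maketitle

\section{Introduction}

\subsection{}
Let $M_0\subset M_1$ be a depth 2 inclusion of von Neumann algebras with a regular operator-valued weight. If it is irreducible, $M_0$ is the fixed point algebra of an action of a locally compact quantum group (\cite{EN}, \cite{E1}). In general, Enock and Vallin \cite{EV} obtained an action of a Hopf-bimodule. Under a modular hypothesis on $M_0'\cap M_1$, this Hopf-bimodule is a measured quantum groupoid in Lesieur's sense (\cite{E2}, \cite{L}).

\subsection{}
One asks, conversely, which actions have a regular depth 2 fixed point inclusion. For finite-dimensional weak Hopf algebras, see \cite{NSW}. For locally compact quantum groups, Vaes (\cite{V1}, section 5) proved depth 2 for those integrable actions whose crossed product is naturally isomorphic to the basic construction. Such actions are now called Galois (\cite{DC}, and \cite{E3} for measured quantum groupoids). For a measured quantum groupoid $\gG$, Enock (\cite{E}, 13.9 and 13.10) proved that $\ga(A)\subset A\rtimes_\ga\gG$ is depth 2 and regular, which is the case of dual actions. The proofs of Vaes and Enock go through duality, and so need both invariant weights and their modular theory.

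\subsection{}
Our main result (\ref{main}, \ref{char}) is an exact converse to the theorem of Enock and Vallin.

{\it An inclusion $M_0\subset M_1$ of $\sigma$-finite von Neumann algebras is depth 2 and has a regular operator-valued weight if and only if $M_0$ is the fixed point algebra of an integrable action on $M_1$ of a Hopf-bimodule with a left-invariant operator-valued weight.}

Three hypotheses of \cite{E} are thus removed. The action need not be dual, or even Galois. No right-invariant weight is required. No relatively invariant weight on the basis is required. For a minimal action, the right-invariant weight becomes a conclusion (\ref{minimal}).

\subsection{}
One would like to remove integrability as well, assuming only that some operator-valued weight onto the fixed point algebra exists. This is false: among locally compact quantum groups with separable predual, it holds exactly for the compact ones (\ref{compact}). What remains true, for every action of a measured quantum groupoid, is that a single semi-finiteness condition is necessary and sufficient for the whole conclusion (\ref{general}).

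\subsection{}
Our tool is a Fourier transform between relative commutants, defined before regularity is known. Such transforms go back to Ocneanu; for infinite index see \cite{NW} and \cite{EN}. The description of depth 2 by bimodule maps is that of \cite{KS} in algebra. The isometry in \ref{main} is the Galois isometry of \cite{DC} and \cite{E3}. The Hopf-bimodule of chapter \ref{conv} is essentially that of \cite{EV} and \cite{E2}; we rebuild it in a form where integrability can be read off. The Fock space construction in \ref{compact} comes from \cite{V2}.

\subsection{}
Chapter \ref{pre} fixes notations. Chapter \ref{symb} gives a criterion for an inclusion to be depth 2 and regular, and chapter \ref{int} applies it to integrable actions. Chapter \ref{conv} contains the characterization and the result on minimal actions. Chapter \ref{nonint} deals with actions which need not be integrable.

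\section{Preliminaries}\label{pre}
We collect here the standard facts to be used. Spatial theory, relative tensor products and fiber products are as in (\cite{E}, chapter 2), with lighter subscripts. Homomorphisms are normal and unital. Weights and operator-valued weights are normal, faithful and semi-finite; their restrictions may fail to be semi-finite.

\subsection{Weights and cores \cite{T}}\label{core}
We call a set of operators {\it total} if their ranges span a dense subspace, and {\it separating} if their kernels have zero intersection. A left ideal of a von Neumann algebra is weakly dense if and only if it is separating. It then contains positive contractions converging strongly to $1$.

Let $\psi$ be a weight on $P$. Given $x\in P$ and $\xi\in H_\psi$, we have $x\in\gN_\psi$ and $\Lambda_\psi(x)=\xi$ if and only if
\begin{equation}\label{W}
xJ_\psi\Lambda_\psi(c)=J_\psi cJ_\psi\xi
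\end{equation}
for all $c$ in a core of $\Lambda_\psi$ (for the $\sigma$-strong$^*$ and norm topologies). A weakly dense, $\sigma^\psi$-invariant $*$-subalgebra contained in $\gN_\psi$ is a core.

Suppose $\psi=\psi_0\circ S$ for an operator-valued weight $S$. Then $\gN_S\cap\gN_\psi$ is a core. An element $x$ lies in $\gN_S$ if and only if $\Lambda_{\psi_0}(n)\mapsto\Lambda_\psi(xn)$ is defined for all $n\in\gN_{\psi_0}$ and bounded. This operator is denoted $\Lambda_S(x)$.

\subsection{Jones' tower and depth 2 inclusions (\cite{E}, 2.2)}\label{tower}
Let $T_1$ be an operator-valued weight from $M_1$ to $M_0$, and $\psi_0$ a weight on $M_0$. The basic construction gives algebras $M_i$, operator-valued weights $T_i$ and weights $\psi_i=\psi_{i-1}\circ T_i$, with associated objects $H_i,\Lambda_i,J_i,\Delta_i$. We have $M_{i+1}=J_iM_{i-1}'J_i$ on $H_i$, and $\sigma_t^{\psi_2}=\mathrm{Ad}\,\Delta_1^{it}$. The algebra $M_{i+1}$ acts on both $H_i$ and $H_{i+1}$, and we omit the symbols for these representations.

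Let $\cX_i$ be the space of bounded right $M_{i-1}$-linear maps $H_{i-1}\to H_i$. It contains a family $(u_j)$ with $\sum u_ju_j^*=1$. For $x,y\in\gN_{T_i}$ we have $\Lambda_{T_i}(x)\in\cX_i$ and
\begin{equation}\label{TT}
\Lambda_{T_i}(x)^*\Lambda_{T_i}(y)=T_i(x^*y),\qquad T_{i+1}(\Lambda_{T_i}(x)\Lambda_{T_i}(y)^*)=xy^*.
\end{equation}
We write
\[B=M_0'\cap M_1,\qquad Q=M_0'\cap M_2=J_1QJ_1,\qquad \widehat Q=M_1'\cap M_3=J_2\widehat QJ_2.\]
The inclusion is {\it depth 2} if $B\subset Q\subset M_0'\cap M_3$ is a basic construction. We say that $T_1$ is {\it regular} if $T_{2|Q}$ and $T_{3|\widehat Q}$ are semi-finite.

If $T_{2|Q}$ is semi-finite, $\chi$ is a weight on $B$ and $\chi_2=\chi\circ T_{2|Q}$, then (\ref{TT}) gives an isometry
\[U:H_{\chi_2}\otimes_\chi H_1\to H_2,\qquad U(\Lambda_{\chi_2}(y)\otimes\xi)=\Lambda_{T_2}(y)\xi .\]
For a depth 2 inclusion with $T_1$ regular, $U$ is onto (\cite{EV}, 4.2 and 4.6; see \cite{E}, 3.15).

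\subsection{The space $H_2$ (\cite{S}, \cite{EN})}\label{H2}
Write $L_a=\Lambda_{T_1}(a)$. Let $\gD$ be the set of all $a$ such that $a$ and $a^*$ lie in $\gN_{T_1}\cap\gN_{\psi_1}$. The elements $L_aL_c^*$, with $a,c\in\gD$, span a core of $\Lambda_2$, and $H_2$ is identified with $H_1\otimes_{\psi_0}H_1$ by
\[\Lambda_2(L_aL_c^*)=\Lambda_1(a)\otimes\Lambda_1(c^*).\]
Then $M_2$ acts on the first leg, and $J_2(\xi\otimes\eta)=J_1\eta\otimes J_1\xi$.

Each $w\in\cX_1$ gives $w\otimes1\in\cX_2$, with $(w\otimes 1)n\xi=w\Lambda_0(n)\otimes\xi$ for $n\in\gN_{\psi_0}$. For $a\in\gN_{T_1}$, put
\[\ell(a)=L_a\otimes1,\qquad r(a)=J_2\ell(a)J_1 .\]
If $a\in\gN_{T_1}\cap\gN_{\psi_1}$, then $\ell(a)\xi=\Lambda_1(a)\otimes\xi$ and $r(a)\xi=\xi\otimes J_1\Lambda_1(a)$. For $a,c\in\gN_{T_1}$, $n\in M_0$, $x\in M_1$ and $y\in M_2$, we have
\begin{gather*}
\ell(a)^*\ell(c)=T_1(a^*c),\qquad \ell(a)\ell(c)^*=L_aL_c^*,\qquad \ell(xan)=x\ell(a)n,\\
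r(a)y=yr(a),\qquad \Delta_2^{it}\ell(a)\Delta_1^{-it}=\ell(\sigma_t^{\psi_1}(a)).
\end{gather*}
The sets $\ell(\gD)$ and $r(\gD)$ are total and separating.

\subsection{Slice maps (\cite{E}, 2.5)}\label{slice}
Let $\alpha:N\to M$ be an injective homomorphism, $T$ an operator-valued weight from $M$ to $\alpha(N)$, and $\nu$ any weight on $N$. Put $\Phi=\nu\circ\alpha^{-1}\circ T$, $H=H_\Phi$ and $J=J_\Phi$. Let $A$ act on $\mathcal H$, and let $b:N\to A$ be an injective anti-homomorphism. The fiber product $A*_NM$ acts on $\mathcal H\otimes_\nu H$.

For $\xi\in D(\mathcal H_b,\nu^o)$ and $\eta\in D({}_\alpha H,\nu)$, we have the bounded maps $\lambda_\xi=\xi\otimes\cdot$ and $\rho_\eta=\cdot\otimes\eta$. For $m\in\gN_T\cap\gN_\Phi$ we write $\rho_m$ for $\rho_{J\Lambda_\Phi(m)}$. The $\rho_m$ are total.

For $X\geq0$ in $A*_NM$, the slice $(\id*\Phi)(X)$ lies in the extended positive part of $A$. It is the increasing limit of $\rho_m^*X\rho_m$ as $m^*m$ increases to $1$, and its value at $\omega_\xi$ is $\Phi(\lambda_\xi^*X\lambda_\xi)$. If it is a bounded operator $t$, then $t\in b(N)'$ and
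\begin{equation}\label{sl}
T(\lambda_\xi^*X\lambda_\xi)=\lambda_\xi^*(t\otimes1)\lambda_\xi .
\end{equation}

\subsection{Hopf-bimodules and their actions}\label{act}
Let $(N,M,\alpha,\beta,\Gamma)$ be a Hopf-bimodule (\cite{E}, 3.1). An operator-valued weight $T$ from $M$ to $\alpha(N)$ is {\it left-invariant} if $(\id*\Phi)\Gamma(y)=T(y)$ for all $y\in\gM_T^+$. A measured quantum groupoid has, in addition, a right-invariant operator-valued weight and a relatively invariant weight on $N$ (\cite{E}, 3.7).

An {\it action} on $A$ consists of $b$ as above and an injective homomorphism $\ga:A\to A*_NM$ with $\ga(b(n))=1\otimes\beta(n)$ and $(\ga*\id)\ga=(\id*\Gamma)\ga$. We put
\begin{gather*}
A^\ga=\{x\in A\cap b(N)':\ga(x)=x\otimes1\},\qquad T_\ga=(\id*\Phi)\circ\ga,\\
\gn=\{a\in A: T_\ga(a^*a)\text{ is bounded}\}.
\end{gather*}
The action is {\it integrable} if the left ideal $\gn$ is weakly dense. For a measured quantum groupoid this is the definition of (\cite{E}, 6.14), and $T_\ga$ is then an operator-valued weight from $A$ to $A^\ga$.

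\section{Symbols and a criterion for depth 2}\label{symb}
In this chapter $M_0\subset M_1$ is any inclusion with an operator-valued weight $T_1$. We define symbols (\ref{defsymb}), prove a Plancherel formula for them (\ref{planch}), and deduce the criterion \ref{crit}.

\subsection{Lemma}\label{star}
{\it (i) Let $y\in M_2$, and let $u:H_1\to H_2$ be bounded. Then $y\in\gN_{T_2}$ and $\Lambda_{T_2}(y)=u$ if and only if
\[r(a)^*u=yJ_1a^*J_1\quad\text{for all }a\in\gN_{T_1}.\]
(ii) If $y\in\gN_{T_2}$ and $w\in\cX_1$, then $y^*w\in\Lambda_{T_1}(\gN_{T_1})$.}

\begin{proof}
Take $a,c\in\gD$, $d\in\gN_{\psi_1}$ and $Z=L_cL_a^*$. By \ref{H2}, $J_2ZJ_2=r(c)r(a)^*$ and $J_2\Lambda_2(Z)=r(c)J_1\Lambda_1(a^*)$. Hence
\begin{align*}
J_2ZJ_2\,u\Lambda_1(d)&=r(c)\,r(a)^*u\,\Lambda_1(d),\\
yd\,J_2\Lambda_2(Z)&=r(c)\,yJ_1a^*J_1\,\Lambda_1(d).
\end{align*}
By \ref{core}, the left sides agree for all $a,c,d$ exactly when $y\in\gN_{T_2}$ and $\Lambda_{T_2}(y)=u$. Since $r(\gD)$ is separating, the right sides agree exactly when the identity in (i) holds for $a\in\gD$. It then holds for any $a\in\gN_{T_1}$: apply it to $e^*an$, with $e\in\gN_{T_1}\cap\gN_{\psi_1}$ and $n\in\gN_{\psi_0}$ tending to $1$.

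For (ii), put $x=\Lambda_{T_2}(y)^*(w\otimes1)\in M_1$. For $n\in\gN_{\psi_0}$ and $a\in\gD$, part (i) gives
\[xnJ_1\Lambda_1(a)=\Lambda_{T_2}(y)^*r(a)w\Lambda_0(n)=J_1aJ_1\,y^*w\Lambda_0(n).\]
By \ref{core}, $x\in\gN_{T_1}$ and $L_x=y^*w$.
\end{proof}

\subsection{Definition}\label{defsymb}
Let $\cE=\{v\in\cX_2: vn=nv\text{ for all }n\in M_0\}$. It contains $\Lambda_{T_2}(\gN_{T_2}\cap Q)$. We call $v\in\cE$ a {\it symbol} if there is a bounded operator $\hat v$ on $H_2$ such that
\[\hat v\,\ell(a)=av\quad\text{for all }a\in\gN_{T_1}.\]
This operator is unique. It commutes with $M_1$ and $J_2M_1J_2$, so it lies in $\widehat Q$. We write $\cS$ for the space of symbols and $\widehat\cS=\{\hat v:v\in\cS\}$.

\subsection{Proposition}\label{planch}
{\it Let $v\in\cS$, $v'=J_2vJ_1$ and $k=J_2\hat vJ_2$.
\newline
(i) For $u\in\cX_2$, we have $v'^*u\in\gN_{T_2}$ and $\Lambda_{T_2}(v'^*u)=k^*u$. If $u\in\cE$, then $v'^*u\in Q$.
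\newline
(ii) We have $T_3(k^*k)=v'^*v'$.
\newline
(iii) We have $J_2\widehat\cS J_2=\gN_{T_3}\cap\widehat Q$.}

\begin{proof}
The map $v'$ is left $M_1$-linear and right $M_0$-linear. So $v'^*u$ lies in $M_2$, and in $Q$ if $u\in\cE$. The definition of $\hat v$ reads $kr(a)=J_2aJ_2v'$. Therefore $r(a)^*k^*u=v'^*uJ_1a^*J_1$, and (i) follows from \ref{star}(i).

Choose $u_j\in\cX_2$ with $\sum u_ju_j^*=1$. By (i) and (\ref{TT}),
\[T_3(k^*k)=\sum T_3(k^*u_ju_j^*k)=\sum v'^*u_ju_j^*v'=v'^*v'.\]
This gives (ii) and one inclusion in (iii).

Now let $k$ be any element of $\gN_{T_3}\cap\widehat Q$. By \ref{star}(ii), applied to $M_1\subset M_2$, we have $k^*u_j=\Lambda_{T_2}(y_j)$ for some $y_j$. The sum $\sum y_jy_j^*=T_3(k^*k)$ is bounded, so $v'=\sum u_jy_j^*$ is a bounded operator. By \ref{star}(i),
\[kr(a)=\sum u_j\Lambda_{T_2}(y_j)^*r(a)=\sum u_jJ_1aJ_1y_j^*=J_2aJ_2v'.\]
Thus $v=J_2v'J_1$ satisfies $av=J_2kJ_2\ell(a)$. It follows that $av\in\cX_2$ and $avn=anv$ for $n\in M_0$. Letting $a$ tend to $1$, we get $v\in\cE$, and $\hat v=J_2kJ_2$.
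\end{proof}

\subsection{Lemma}\label{many}
{\it If $y\in\gN_{T_2}\cap Q$ and $u\in\cE$, then $(J_1y^*J_1)u$ is a symbol. In particular, if $T_{2|Q}$ is semi-finite, every element of $\cE$ is a bounded strong limit of symbols.}

\begin{proof}
Put $\check y=J_1y^*J_1\in Q$ and $w=J_2\Lambda_{T_2}(y)J_1$. By \ref{star}(i), $w^*\ell(a)=a\check y$ on $H_1$. For finitely many $a_j\in\gN_{T_1}$, this gives an inequality of matrices over $M_2$:
\[[\check y^*a_i^*a_j\check y]_{i,j}\leq\|w\|^2\,[T_1(a_i^*a_j)]_{i,j}.\]
Represent it on $H_2$ and evaluate it on the vectors $u\xi_j$. Since $u$ is left $M_0$-linear, we obtain
\[\Big\|\sum a_j\check yu\xi_j\Big\|\leq\|w\|\,\|u\|\,\Big\|\sum\ell(a_j)\xi_j\Big\|.\]
So $\check yu$ is a symbol. For the last assertion, let $y$ tend to $1$.
\end{proof}

\subsection{Theorem}\label{crit}
{\it The following are equivalent:
\newline
(i) $M_0\subset M_1$ is depth 2 and $T_1$ is regular;
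\newline
(ii) $\cS$ is total and $\widehat\cS$ is separating.
\newline
In that case $\cE$ is separating.}

\begin{proof}
Assume (i). Since $U$ is onto, $\cE$ is total, and so is $\cS$ by \ref{many}. By \ref{planch}(iii), $\widehat\cS$ is separating.

Assume (ii). By \ref{planch}(iii), $T_{3|\widehat Q}$ is semi-finite. If $\cE\xi=0$, then $\hat v\ell(a)\xi=av\xi=0$ for all symbols $v$ and all $a$. Hence $\ell(a)\xi=0$ for all $a$, and $\xi=0$. So $\cE$ is separating.

Consider the elements $y=v'^*u$ of $\gN_{T_2}\cap Q$ given by \ref{planch}(i), with $v\in\cS$ and $u\in\cE$. The $v'$ are total and $\cE$ is separating, so these $y$ are separating. Hence $T_{2|Q}$ is semi-finite, and $T_1$ is regular. Moreover $\Lambda_{T_2}(y)=k^*u$, where the $u$ are total and the $k^*$ are total. So $U$ is a unitary.

This unitary carries $q\otimes1$ to $q$ for $q\in Q$, it carries $1\otimes n$ to $n$ for $n\in M_0$, and it carries $1\otimes J_1xJ_1$ to $J_2xJ_2$ for $x\in M_1$. On $H_1$, the algebras $M_0$ and $J_1M_1J_1$ generate $B'$. Using (\cite{E}, 2.4), we get
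\[U^*(M_0'\cap M_3)U=(1\otimes B')'=(J_{\chi_2}BJ_{\chi_2})'\otimes1 .\]
So $M_0'\cap M_3$ is the basic construction of $B\subset Q$.
\end{proof}

\section{The depth 2 inclusion associated to an integrable action}\label{int}
We first obtain an operator-valued weight onto the fixed point algebra (\ref{ovw}). This needs an argument, because the stronger invariance formula of (\cite{E}, 4.12) rests on duality. We then check the criterion (\ref{main}).

\subsection{Lemma}\label{gns}
{\it In the setting of \ref{slice}, let $Z\in A*_NM$. Then $(\id*\Phi)(Z^*Z)$ is bounded if and only if there is a bounded operator $g:\mathcal H\to\mathcal H\otimes_\nu H$ with
\[Z\rho_m=(1\otimes JmJ)g\quad\text{for all }m\in\gN_T\cap\gN_\Phi.\]
This operator is unique, and $g^*g=(\id*\Phi)(Z^*Z)$.}

\begin{proof}
Let $(e_i)$ be a $(b,\nu^o)$-orthogonal basis of $\mathcal H$. The $\lambda_{e_i}$ are partial isometries with $\sum\lambda_{e_i}\lambda_{e_i}^*=1$. Fix $\xi\in D(\mathcal H_b,\nu^o)$ and put $Z_i=\lambda_{e_i}^*Z\lambda_\xi\in M$.

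A vector $\zeta$ satisfies $Z\rho_m\xi=(1\otimes JmJ)\zeta$ for all $m$ if and only if $Z_iJ\Lambda_\Phi(m)=JmJ\lambda_{e_i}^*\zeta$ for all $i$ and $m$. By (\ref{W}), this means that $Z_i\in\gN_\Phi$ and $\Lambda_\Phi(Z_i)=\lambda_{e_i}^*\zeta$. Such a $\zeta$ exists exactly when $\sum\Phi(Z_i^*Z_i)=\Phi(\lambda_\xi^*Z^*Z\lambda_\xi)$ is finite. It is then unique, and this number is $\|\zeta\|^2$. Since the vectors $\xi$ form a dense subspace, the lemma follows.
\end{proof}

\subsection{Proposition}\label{ovw}
{\it Let $(b,\ga)$ be an integrable action, on a $\sigma$-finite algebra $A$, of a Hopf-bimodule with a left-invariant operator-valued weight. There are an operator-valued weight $T_1$ from $A$ to $A^\ga$ and a faithful normal state $\psi_0$ on $A^\ga$ such that $T_1(a^*a)=T_\ga(a^*a)$ for $a\in\gn$, and $\gn$ is a core for $\Lambda_{\psi_0\circ T_1}$. For a measured quantum groupoid, one can take $T_1=T_\ga$.}

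\begin{proof}
The last assertion follows from \ref{act} and \ref{core}. In general, write $M_0=A^\ga$.

Let $x\in A^+$ be such that $t=T_\ga(x)$ is bounded, and put $y=\lambda_\xi^*\ga(x)\lambda_\xi$. By (\ref{sl}), $y\in\gM_T^+$. The action identity gives
\[\rho_m^*\Gamma(y)\rho_m=\lambda_\xi^*\,\ga(\rho_m^*\ga(x)\rho_m)\,\lambda_\xi .\]
Passing to the limit and using left invariance, we get $\lambda_\xi^*\ga(t)\lambda_\xi=T(y)=\lambda_\xi^*(t\otimes1)\lambda_\xi$. By polarization, $t\in M_0$. So $T_\ga$ extends linearly to a map $E$ from the span of $\gn^*\gn$ to $M_0$. We have $\gn M_0\subset\gn$, and $E$ is an $M_0$-bimodule map.

Choose a faithful normal state $\omega$ on $A$, and let $\psi_0=\omega_{|M_0}$. Then $\omega\circ T_\ga$ is a weight on $A$. A closed restriction of a GNS map to a weakly dense left ideal is the GNS map of a weight (\cite{V1}, 7.4). Hence there is a weight $\psi_1$ whose GNS map $\Lambda_1$ is the closure of the restriction of $\Lambda_{\omega\circ T_\ga}$ to $\gn$. For $a,c\in\gn$ we have $\psi_1(c^*a)=\psi_0(E(c^*a))$.

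Let $n\in M_0$ be entire for $\sigma^{\psi_0}$. For $a,c\in\gn$, the last formula gives
\[\|\Lambda_1(an)\|\leq\|\sigma^{\psi_0}_{i/2}(n)\|\,\|\Lambda_1(a)\|,\qquad \psi_1(nc^*a)=\psi_1(c^*a\,\sigma^{\psi_0}_{-i}(n)).\]
As $\gn$ is a core, both relations extend to $a,c\in\gN_{\psi_1}$. By (\cite{T}, VIII.3.25), they say that $\sigma_{-i}^{\psi_1}(n)$ is defined and equal to $\sigma_{-i}^{\psi_0}(n)$. Hence $\sigma_t^{\psi_1}$ restricts to $\sigma_t^{\psi_0}$ (\cite{H}, 4.3 and 4.4).

Haagerup's existence theorem (\cite{T}, IX.4.18) now gives $T_1$ with $\psi_1=\psi_0\circ T_1$. For $a\in\gn$ and all $n\in M_0$, we have $\psi_0(n^*T_1(a^*a)n)=\psi_0(n^*E(a^*a)n)$. So $T_1(a^*a)=E(a^*a)$.
\end{proof}

\subsection{Theorem}\label{main}
{\it Let $(N,M,\alpha,\beta,\Gamma)$ be a Hopf-bimodule with a left-invariant operator-valued weight, and $(b,\ga)$ an integrable action on a $\sigma$-finite von Neumann algebra $A$. Put $M_0=A^\ga$ and $M_1=A$, and let $T_1$ be as in \ref{ovw}. Then:
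\newline
(i) the inclusion $A^\ga\subset A$ is depth 2, and $T_1$ is regular;
\newline
(ii) there is a projection $p\in A*_N\cL(H)$ commuting with $\ga(A)$ such that $M_1\subset M_3$ is isomorphic to $\ga(A)p\subset p(A*_N\cL(H))p$.}

\begin{proof}
Represent $A$ on $H_1$. For $a\in\gn$, let $g(a)$ be the operator given by \ref{gns} for $Z=\ga(a)$, so that
\begin{equation}\label{ga}
\ga(a)\rho_m=(1\otimes JmJ)g(a).
\end{equation}
By uniqueness, $g(xa)=\ga(x)g(a)$ and $g(a)x'=(x'\otimes1)g(a)$ for $x\in A$ and $x'\in A'$. By polarization, $g(a)^*g(c)=T_1(a^*c)=\ell(a)^*\ell(c)$.

The set $\ell(\gn)$ is total, because $\Lambda_1(\gn)$ is dense. So there is an isometry $G:H_2\to H_1\otimes_\nu H$ with $G\ell(a)=g(a)$ for $a\in\gn$. For $x\in A$ it satisfies
\begin{equation}\label{G}
Gx=\ga(x)G,\qquad GJ_2xJ_2=(J_1xJ_1\otimes1)G.
\end{equation}
Since $M_3=(J_2AJ_2)'$ and $A*_N\cL(H)=(A'\otimes1)'$, this proves (ii), with $p=GG^*$.

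Put $v_m=G^*\rho_m$. We have $\rho_mz=(z\otimes1)\rho_m$ for $z\in b(N)'$, in particular for $z\in A'$ and for $z\in M_0$. Together with (\ref{G}), this shows that $v_m\in\cE$. For $a\in\gn$, (\ref{ga}) and (\ref{G}) give
\[G^*(1\otimes JmJ)G\,\ell(a)=G^*\ga(a)\rho_m=av_m .\]
This identity extends to all $a\in\gN_{T_1}\subset\gN_{\psi_1}$. Indeed, $\ell(a)J_1\Lambda_1(c)=r(c)\Lambda_1(a)$ for $c\in\gD$, and $\gn$ is a core for $\Lambda_1$. So $v_m$ is a symbol, and $\hat v_m=G^*(1\otimes JmJ)G$.

The $v_m$ are total, because the $\rho_m$ are total and $G^*$ is onto. The $\hat v_m$ tend to $1$ as $m$ tends to $1$, so they are separating. Now \ref{crit} gives (i).
\end{proof}

\subsection{Examples}
(i) For a measured quantum groupoid we have $\gn=\gN_{T_\ga}$, so the proof of \ref{main} needs neither \ref{ovw} nor $\sigma$-finiteness. The dual action on $A\rtimes_\ga\gG$ is integrable, with fixed point algebra $\ga(A)$ (\cite{E}, 9.8 and 11.5). We thus recover (\cite{E}, 13.9(v) and 13.10(iii)).

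(ii) If $T$ is bounded, every action is integrable. So \ref{main} applies to every action of a compact quantum group, Galois or not.

(iii) Let $M\neq\mathbb C$ and $\Gamma(x)=1\otimes x$. Every weight on $M$ is left-invariant and none is right-invariant. So the acting objects in \ref{main} form a strictly larger class than measured quantum groupoids.

\subsection{Corollary}
{\it In the situation of \ref{main}, $Q$ is a Hopf-bimodule over $B=(A^\ga)'\cap A$ with a co-inverse. It is a measured quantum groupoid as soon as $B$ has a weight invariant under $\sigma^{T_1}$. This is always the case if $T_1$ is bounded.}

\begin{proof}
Apply (\cite{E}, 3.15), as is done for dual actions in (\cite{E}, 14.1 and 14.2). If $T_1$ is bounded, $\psi_{1|B}$ is finite and invariant.
\end{proof}

\section{Characterization of regular depth 2 inclusions}\label{conv}
We show that \ref{main} produces every regular depth 2 inclusion (\ref{char}), and then treat minimal actions (\ref{minimal}).

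\subsection{Notations}\label{not}
Let $M_0\subset M_1$ be depth 2, with $M_1$ $\sigma$-finite and $T_1$ regular. Let $\chi$ be a faithful normal state on $B$, and $\Omega=\Lambda_\chi(1)$.

For an $M_1$-bimodule $X$, let $\cE(X)$ be the space of bounded maps $H_1\to X$ which are left $M_0$-linear and right $M_1$-linear. It is a $B$-bimodule, and a self-dual Hilbert $B$-module for the product $v^*w$. Put $F(X)=\cE(X)\otimes_BH_\chi$. An $M_1$-bimodule map $Z$ gives a $B$-bimodule map $F(Z):v\otimes\zeta\mapsto Zv\otimes\zeta$, and $F$ is a normal $*$-functor.

If $\cE(X)$ is total, the map $(v\otimes\Omega)\otimes\eta\mapsto(v\otimes_{M_1}1)\eta$ identifies $F(X)\otimes_\chi Y$ with $X\otimes_{M_1}Y$. If $\cE(Y)$ is total too, the maps $(v\otimes_{M_1}1)w$ are total, so they span a dense submodule of $\cE(X\otimes_{M_1}Y)$. Hence $F(X\otimes_{M_1}Y)=F(X)\otimes_\chi F(Y)$.

Let $X_n$ be the $n$-th tensor power of $H_2$ over $M_1$, and $H=F(H_2)$. Since $\cE$ is total, we get $F(X_n)=H^{\otimes n}$ and $X_n=H^{\otimes n}\otimes_\chi H_1$. Also $X_{n+1}=H_1\otimes_{\psi_0}X_n$. So each $w\in\cE(X_n)$ gives a bimodule map $\tilde w=1\otimes w:H_2\to X_{n+1}$, and these maps are total. By polar decomposition and exhaustion, for each $n\geq1$ there are bimodule maps $Z_i:H_2\to X_n$ with $\sum Z_iZ_i^*=1$.

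Put $M=F(\widehat Q)'$ on $H$, and $\Gamma_n(m)=\sum F(Z_i)mF(Z_i)^*$ for $m\in M$. Then $\Gamma_n$ is a homomorphism, $\Gamma_1=\id$, and
\begin{equation}\label{nat}
\Gamma_{n'}(m)F(Z)=F(Z)\Gamma_n(m)\quad\text{for every bimodule map }Z:X_n\to X_{n'}.
\end{equation}
Let $\pi(x)$ be the left action of $x\in M_1$ on $H_2=H\otimes_\chi H_1$.

To match \ref{act}, put $N=B^o$ and $\nu=\chi^o$. Let $\alpha$ and $\beta$ be the right and the left action of $B$ on $H$, and $b$ the inclusion of $B$ in $M_1$. Let $\Gamma$ and $\ga$ be $\Gamma_2$ and $\pi$ followed by the flip. We compute below without flipping.

\subsection{Proposition}\label{hopf}
{\it $(N,M,\alpha,\beta,\Gamma)$ is a Hopf-bimodule, and $(b,\ga)$ is an action on $M_1$ with $M_1^\ga=M_0$.}

\begin{proof}
The maps $\alpha$ and $\beta$ take values in $M$. They are injective because $\cE$ is separating and total. As the $F(Z_i)$ are $B$-bimodule maps, $\Gamma_2$ sends $\beta(c)$ to $\beta(c)\otimes1$ and $\alpha(c)$ to $1\otimes\alpha(c)$.

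By (\ref{nat}), $\Gamma_2(m)$ commutes with $F(\widehat Q)\otimes1$ and $1\otimes F(\widehat Q)$, so it lies in the fiber product. For $w\in\cE$ we have $\tilde w^*\tilde w=1\otimes w^*w$, so the $F(\tilde w)$ are separating and $\Gamma_2$ is injective. Applying (\ref{nat}) to $Z\otimes1$ and $1\otimes Z$, with $Z:H_2\to X_2$, shows that $(\Gamma_2*\id)\Gamma_2$ and $(\id*\Gamma_2)\Gamma_2$ both equal $\Gamma_3$.

The operator $\pi(x)$ commutes with $F(\widehat Q)\otimes1$ and $1\otimes M_1'$, so it lies in the fiber product. We have $\pi(c)=\beta(c)\otimes1$ for $c\in B$. Both $(\Gamma_2*\id)\pi(x)$ and $(\id*\pi)\pi(x)$ are the left action of $x$ on $X_2$. So $(b,\ga)$ is an action.

An element $x\in M_1$ is fixed if and only if $xv=vx$ for all $v\in\cE$. This holds on $M_0$. Conversely, taking $v=\Lambda_{T_2}(y)$ with $y\in\gN_{T_2}\cap Q$ shows that a fixed $x$ commutes with $Q$. Then $J_1xJ_1$ commutes with $P=(M_1\cup Q)''$. The algebra $P$ is $\sigma^{\psi_2}$-invariant, $\psi_2$ is semi-finite on it, and $\Lambda_2(P\cap\gN_{\psi_2})$ is dense because $U$ is onto. By Takesaki's theorem on conditional expectations, $P=M_2$. Hence $x\in M_0$.
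\end{proof}

\subsection{Theorem}\label{char}
{\it For an inclusion $M_0\subset M_1$ of $\sigma$-finite von Neumann algebras, the following are equivalent:
\newline
(i) it is depth 2 and has a regular operator-valued weight;
\newline
(ii) $M_0=M_1^\ga$ for an integrable action $(b,\ga)$ on $M_1$ of a Hopf-bimodule with a left-invariant operator-valued weight.}

\begin{proof}
By \ref{main}, (ii) implies (i). Assume (i). By \ref{hopf}, it remains to find a left-invariant $T$ for which $\ga$ is integrable.

The formula $T'=J_2T_3(J_2\cdot J_2)J_2$ defines an operator-valued weight from $\widehat Q$ to $1\otimes B$, where $H_2=H_1\otimes_{\psi_0}H_1$. By \ref{planch}, $\gN_{T'}=\widehat\cS$ and $T'(\hat v^*\hat v)=1\otimes v^*v$. For $c\in B$, the element $vc$ is a symbol, with transform $\hat v(1\otimes c)$. By \ref{many}, $\cS\otimes\Omega$ is dense in $H$. So $\hat v\mapsto v\otimes\Omega$ identifies $H$ with the GNS space of $\chi\circ T'$.

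Let $J$ be its modular conjugation. Then $M=JF(\widehat Q)J$ and $\alpha(c)=JF(1\otimes c^*)J$. Conjugating $T'$ by $J$ gives an operator-valued weight $T$ from $M$ to $\alpha(N)$. The elements of $\gN_T$ are the $m_v=JF(\hat v)J$ with $v\in\cS$, and $J\Lambda_\Phi(m_v)=v\otimes\Omega$.

In particular, the map $\rho_{m_v}:H_1\to H_2$ is $v$. For $a\in\gN_{T_1}$, the identity $av=\hat v\ell(a)$ is then the condition of \ref{gns}, with $g=\ell(a)$. So $T_\ga(a^*a)=T_1(a^*a)$, and $\ga$ is integrable.

To prove left invariance, fix $m\in\gN_T$ and put $L=\Lambda_T(m):H_\chi\to H$. We have $Lc\,\Omega=F(1\otimes c)\Lambda_\Phi(m)$ for $c\in B$, so (\ref{W}) gives
\begin{equation}\label{L}
m(v\otimes\zeta)=F(\hat v)L\zeta\qquad(v\in\cS,\ \zeta\in H_\chi).
\end{equation}
For $w,w_1\in\cE$, we have $(F(\tilde w)L\zeta\,|\,F(\tilde w_1)L\zeta_1)=(w_1^*w\,L^*L\zeta\,|\,\zeta_1)$. So $g(w\otimes\zeta)=F(\tilde w)L\zeta$ defines a bounded map $g:H\to H\otimes_\chi H$ with $g^*g=T(m^*m)$.

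Take $v\in\cS$ and $w\in\cE$. Put $s=(v\otimes_{M_1}1)w$ and $Y=(\hat v\otimes_{M_1}1)\tilde w$. Since $\tilde w\ell(a)=(\ell(a)\otimes_{M_1}1)w$, we have $Y\ell(a)=as$. For any bimodule map $Z:X_2\to H_2$, the element $Zs$ is therefore a symbol with transform $ZY$. By (\ref{nat}) and (\ref{L}),
\[F(Z)\Gamma_2(m)(s\otimes\zeta)=m(Zs\otimes\zeta)=F(Z)F(Y)L\zeta .\]
The $F(Z)$ are separating, so
\[\Gamma_2(m)\big((v\otimes\Omega)\otimes(w\otimes\zeta)\big)=(F(\hat v)\otimes1)\,g(w\otimes\zeta).\]
By \ref{gns}, $(\id*\Phi)\Gamma(m^*m)=g^*g=T(m^*m)$.
\end{proof}

\subsection{Theorem}\label{minimal}
{\it Let $(M,\Gamma)$ be a Hopf-von Neumann algebra, that is, a Hopf-bimodule with $N=\mathbb C$, having a left-invariant weight. Suppose it has an integrable action $\ga$ on a $\sigma$-finite algebra $A$ which is minimal: $(A^\ga)'\cap A=\mathbb C$, and the slices $(\omega\otimes\id)\ga(x)$ generate $M$. Then $(M,\Gamma)$ is a locally compact quantum group.}

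\begin{proof}
By \ref{main}, the irreducible inclusion $M_0=A^\ga\subset A$ is depth 2 and regular. By \cite{EN}, \cite{E1} and (\cite{V1}, sections 5 and 6), $M_0=A^\gb$ for an integrable minimal action $\gb$ of a locally compact quantum group $(\tilde M,\tilde\Gamma)$.

Let $G$ and $\tilde G$ be the isometries of \ref{main} for $\ga$ and $\gb$. Both are defined on the standard space of $M_2$. By (\ref{G}), the partial isometry $\tilde GG^*$ intertwines $z\otimes1$ with $z\otimes 1$ for all $z\in(M_0\cup A')''=\cL(H_1)$. So $\tilde GG^*=1\otimes u$. It also intertwines $\ga$ with $\gb$, which gives
\[u\,(\omega\otimes\id)\ga(x)=(\omega\otimes\id)\gb(x)\,u .\]
By minimality, $u^*u\in M'$, $uu^*\in\tilde M'$, and $u$ carries $Mu^*u$ onto $\tilde Muu^*$.

Let $z$ be a central projection of $M$ with $zu^*u=0$. As $GG^*=1\otimes u^*u$, we have $(1\otimes z)G=0$. By (\ref{ga}), $(1\otimes z)\ga(a)=0$ for all $a\in\gn$, so $z=0$. Thus $u^*u$ has central support $1$, and so has $uu^*$ for the same reason.

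We get an isomorphism $\theta:M\to\tilde M$ with $(\id\otimes\theta)\ga=\gb$. The action identity shows that $(\theta\otimes\theta)\Gamma=\tilde\Gamma\theta$ on slices of $\ga$, hence on $M$.
\end{proof}

Conversely, every locally compact quantum group with separable predual has such an action: take the dual of one of the strictly outer actions of \cite{V2}.

\section{Actions which need not be integrable}\label{nonint}
We give a criterion valid for all actions of measured quantum groupoids (\ref{general}), and show that it can fail for every non-compact quantum group with separable predual (\ref{compact}). The argument of the next lemma is the one used in the proof of (\cite{E}, 5.4).

\subsection{Lemma}\label{proj}
{\it Let $(b,\ga)$ be an action of a measured quantum groupoid on $A$. Let $\mathcal V\subset A$ be stable under left multiplication by $b(N)$ and under all slice maps $x\mapsto\rho_{\eta'}^*\ga(x)\rho_\eta$. Then the supremum $e$ of the range projections of the elements of $\mathcal V$ lies in $A^\ga$.}

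\begin{proof}
The projection $e$ commutes with $b(N)$. For $x\in\mathcal V$, all slices of $((1-e)\otimes1)\ga(x)$ vanish. So $P=\ga(e)$ satisfies $P\leq e\otimes1$. Applying $\ga*\id$, we get $(\id*\Gamma)(P)\leq P\otimes1$.

By (\cite{E}, 3.12(v) and 3.8(vii)), $\Gamma(m)=V(m\otimes1)V^*$ for a unitary $V$ whose slices over the second leg span a weakly dense subspace of $\widehat M'$. The inequality says that
\[(1\otimes V)(P\otimes1)=(P\otimes1)(1\otimes V)(P\otimes1).\]
Slicing the last leg gives $(1\otimes y)P=P(1\otimes y)P$ for all $y\in\widehat M'$. So $P$ commutes with $1\otimes\widehat M'$. Since $M\cap\widehat M=\alpha(N)$ (\cite{E}, 3.11(v)), we get $P=f\otimes1$ with $f\in A\cap b(N)'$.

Finally, $\ga(f)\otimes1=(\ga*\id)(P)=(\id*\Gamma)(P)=f\otimes1\otimes1$. Thus $\ga(f)=f\otimes1=\ga(e)$, and $e=f$ is fixed.
\end{proof}

\subsection{Theorem}\label{general}
{\it Let $(b,\ga)$ be any action of a measured quantum groupoid on $M_1$. Put $M_0=M_1^\ga$, and let $T_1$ be any operator-valued weight from $M_1$ to $M_0$. The following are equivalent:
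\newline
(i) the restriction of $T_2$ to $M_0'\cap M_2$ is semi-finite;
\newline
(ii) $M_0\subset M_1$ is depth 2 and $T_1$ is regular.}

\begin{proof}
By definition (ii) implies (i). Assume (i).

Choose $(w_i)_{i\in I}$ in $\cX_1$ with $\sum w_iw_i^*=1$. The maps $(w_i\otimes1)^*$ identify $H_2$ with $q(l^2(I)\otimes H_1)$, where $q=[w_i^*w_j]$. Then
\[M_2=q(\cL(l^2(I))\otimes M_0)q,\qquad M_3=q(\cL(l^2(I))\otimes M_1)q,\]
and $\cX_2$ consists of the bounded columns $u$ over $M_1$ with $qu=u$. The column $\ell(a)$ has entries $w_i^*L_a\in M_0$. We regard columns as matrices supported on one fixed column.

Applying $\ga$ entrywise gives an action on $\cL(l^2(I))\otimes M_1$, with anti-homomorphism $1\otimes b$ and fixed point algebra $\cL(l^2(I))\otimes M_0$. Its slice maps $\theta$ commute with left and right multiplication by matrices over $M_0$. Among these matrices are $q$, $\ell(a)$, and the left action on $H_2$ of any element of $M_1\subset M_2$. Hence $\theta(\cE)\subset\cE$. For a symbol $v$ we get $\theta(\hat v)\ell(a)=a\theta(v)$, so $\theta(\widehat\cS)\subset\widehat\cS$.

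Also, $1\otimes b(n)$ commutes with matrices over $M_0$. So $(1\otimes b(n))\cE\subset\cE$, and $\hat v(1\otimes b(n))\ell(a)=avb(n)$. Thus \ref{proj} applies to $\cE$ and to the set of adjoints of $\widehat\cS$. It shows that two projections lie in $M_2$: the projection $e$ onto the closed span of $\cE H_1$, and the projection $z$ onto the common kernel of $\widehat\cS$ in $H_2$.

For $y\in\gN_{T_2}\cap Q$, we have $\Lambda_{T_2}(ey)=e\Lambda_{T_2}(y)=\Lambda_{T_2}(y)$, so $ey=y$. By (i), $e=1$. By \ref{many}, $\cS$ is total.

The projection $z$ lies in $M_2\cap\widehat Q=M_1'\cap M_2$. By the last formula of \ref{H2}, $\mathrm{Ad}\,\Delta_2^{it}$ preserves $\widehat\cS$, so $z$ is fixed by $\sigma^{\psi_2}$. Hence $f=J_1zJ_1$ is a projection of $B$ in the centralizer of $\psi_1$. For $a\in\gN_{T_1}$ and $n\in\gN_{\psi_0}$, we get $\Lambda_1(afn)=\Lambda_1(anf)=z\Lambda_1(an)$. So $af\in\gN_{T_1}$ and $\ell(af)=z\ell(a)$. For every symbol $v$,
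\[afv=\hat v\,\ell(af)=\hat vz\,\ell(a)=0 .\]
Since $\cS$ is total, $f=0$. So $\widehat\cS$ is separating, and \ref{crit} gives (ii).
\end{proof}

\subsection{Theorem}\label{compact}
{\it Let ${\bf G}=(M,\Gamma)$ be a locally compact quantum group with separable predual.
\newline
(i) If $\bf G$ is compact, then $A^\ga\subset A$ is depth 2 and $T_\ga$ is regular for every action $\ga$ of $\bf G$.
\newline
(ii) Otherwise, $\bf G$ has an action on a factor $A$ with separable predual such that $A^\ga\subset A$ is irreducible and has a faithful normal conditional expectation, but is not depth 2 and has no regular operator-valued weight.}

\begin{proof}
Part (i) follows from \ref{main}. For (ii), after replacing $\bf G$ by its opposite, it is enough to build a left action $A\to M\otimes A$.

Let $W\in M\otimes\cL(H)$ be the multiplicative unitary \cite{KV}. It satisfies
\[\Gamma(x)=W^*(1\otimes x)W,\qquad(\omega\otimes\id)(W^*)\Lambda_\Phi(x)=\Lambda_\Phi((\omega\otimes\id)\Gamma(x)).\]
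Consider the corepresentation $u=W\oplus1$ on $K=H\oplus\mathbb C^2$, and the standard real subspace
\[K_{\mathbb R}=\overline{\{\Lambda_\Phi(x):x=x^*\in\gN_\Phi\}}\oplus\mathbb R^2 .\]
For hermitian $\omega\in M_*$, the operator $(\omega\otimes\id)(u^*)$ preserves $K_{\mathbb R}$.

On the full Fock space $\cF(K)$, let $c(\xi)$ be the left creation operator and $s(\xi)=c(\xi)+c(\xi)^*$. Put $A=s(K_{\mathbb R})''$ and $M_0=s(\mathbb R^2)''$. By \cite{Sh}, the vacuum $\Omega$ is cyclic and separating for $A$, and $M_0$ is a $\mathrm{II}_1$ factor in the centralizer of the vacuum state. So there is a state-preserving conditional expectation onto $M_0$. As an $M_0$-bimodule,
\begin{equation}\label{fock}
H_1=\cF(K)=H_0\oplus(H_0\otimes\mathcal K\otimes H_0),\qquad H_0=\cF(\mathbb C^2),
\end{equation}
where $\mathcal K\neq0$ is spanned by the tensors whose first and last factors lie in $H$.

Let $\cF(u)$ be the corepresentation equal to $1$ on $\Omega$ and to $u_{0n}\cdots u_{01}$ on $K^{\otimes n}$, the leg $0$ being that of $M$. Put $\ga(x)=\cF(u)^*(1\otimes x)\cF(u)$. Computing on each $K^{\otimes n}$ gives
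\[(\omega\otimes\id)\ga(c(\xi))=c\big((\omega\otimes\id)(u^*)\xi\big).\]
For hermitian $\omega$ the same holds with $s$ in place of $c$. Hence $\ga(A)\subset M\otimes A$, and $\ga$ is an action fixing $M_0$.

On $H_0^\perp$, the corepresentation $\cF(u)$ is a sum of tensor powers of $W$ of order at least $1$. By the pentagonal relation, it is a multiple of $W$. A unit vector $\xi$ invariant under $W$ would give a left-invariant normal state $\omega_\xi$, which is impossible since $\bf G$ is not compact. If $x$ is fixed, then $x\Omega$ is invariant, so $x\Omega\in H_0$ and $x\in M_0$. Thus $A^\ga=M_0$.

The second summand in (\ref{fock}) has no non-zero $M_0$-central vector, so $M_0'\cap A=\mathbb C$. If the inclusion were depth 2, $M_0'\cap M_3$ would therefore be a type I factor. But (\ref{fock}) gives, as an $M_0$-$A$-bimodule,
\[H_2=H_1\oplus(H_0\otimes\mathcal K\otimes H_1).\]
So $M_0'\cap M_3$ has a corner isomorphic to $M_0^o\otimes\cL(\mathcal K)\otimes A$, which is not of type I. The inclusion is not depth 2, and by \ref{general} it has no regular operator-valued weight.
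\end{proof}

\subsection{Remark}
Theorem \ref{compact} is proved here only for quantum groups. We have not determined which measured quantum groupoids with non-trivial basis have a depth 2 fixed point inclusion for all their actions.

\end{document}
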